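# A short proof of uniform-in-time propagation of chaos for the attractive log gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chodron de Courcel, Rosenzweig and Serfaty proved uniform-in-time propagation of chaos for the attractive log gas on the torus, below the threshold $\beta_{\rm i}$ of a modulated logarithmic Hardy–Littlewood–Sobolev inequality. We give a short, self-contained proof. Its main step passes from a one-particle entropy inequality to the $N$-particle inequality by the chain rule for entropy and Hölder's inequality, with no truncation, coarse graining or moment expansion. The proof also identifies $\beta_{\rm i}$ and improves the rate from $N^{-\gamma}$ to $N^{-1}$.

## 1. Introduction

### 1.1 Setting

Let $d\ge1$, $N\ge 2$ and $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. The periodic logarithmic kernel $g$ is defined by
$$\hat g(0)=0,\qquad \hat g(\xi)=\frac1{\beta_{\rm s}|\xi|^d}\quad(\xi\ne0),\qquad \beta_{\rm s}=\frac{2\pi^{d/2}}{\Gamma(d/2)} .$$
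It is even and smooth away from $0$, and $g+\log|x|$ is smooth near $0$. Hence $g$ is bounded below, $|\nabla g(x)|\le C/|x|$, and $e^{pg}$ is integrable for $0\le p<d$.

For $X=(x_1,\dots,x_N)$ put $G(X)=\frac1N\sum_{i<j}g(x_i-x_j)$. The law $f^t$ of the particles and the mean-field density $\mu^t$ solve
$$\partial_tf=\beta^{-1}\Delta f-\operatorname{div}(f\nabla G),\tag{1}$$
$$\partial_t\mu=\beta^{-1}\Delta\mu-\operatorname{div}(\mu\,\nabla g*\mu).\tag{2}$$
Solutions of (1) are entropy solutions in the sense of [BJW]. The definition is recalled in Section 5.

Write $H(\nu|\mu)=\int\nu\log(\nu/\mu)$ and $H_N(f|\mu)=\frac1NH(f|\mu^{\otimes N})$. For a symmetric kernel $k$, write $k[\sigma]=\iint k\,d\sigma\,d\sigma$ and
$$F_N^k(X,\mu)=\frac1{N^2}\sum_{i<j}k(x_i,x_j)-\frac1N\sum_i\int k(x_i,y)\,d\mu(y)+\frac12k[\mu].$$
Thus $F_N^k=\frac12\iint_{x\ne y}k\,d(\frac1N\sum_i\delta_{x_i}-\mu)^{\otimes2}$. The modulated energy $F_N$ is the case $k(x,y)=g(x-y)$. The modulated free energy is
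$$E_N(f,\mu)=\beta^{-1}H_N(f|\mu)-\mathbb E_fF_N(\cdot,\mu),$$
taken to be $+\infty$ if the entropy is infinite. The sign and the factor $\frac12$ are those of [BJW] and of the proofs in [CRS, §§8–9]. Finally, let
$$\beta_*=\sup\Big\{b\ge0:\ \tfrac b2\,g[\nu]\le H(\nu|1)\ \text{ for all probability densities }\nu\Big\}.$$
Up to this inverse temperature, the uniform density minimizes the free energy.

### 1.2 Results

**Theorem A (propagation of chaos).**

(i) *Let $0<b<\beta_*$. There is $\varepsilon_0=\varepsilon_0(d,b)>0$ with the following property. Let $0<\beta\le b$, and let $\mu^0$ be a probability density with*
$$\beta\|\mu^0-1\|_\infty\le\varepsilon_0,\qquad\|\log\mu^0\|_{W^{2,\infty}}\le R .$$
*Then (2) has a unique bounded global solution, and every entropy solution of (1) satisfies*
$$\sup_{t\ge0}H_N(f^t|\mu^t)\le C\beta\Big(E_N(f^0,\mu^0)+\frac CN\Big).$$
*The constant $C=C(d,b,R)$ can be taken continuous and increasing in $b$ and $R$.*

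(ii) *Let $\beta>\beta_{\rm s}$. There is $\eta=\eta(d,\beta)>0$ such that, for every small $\varepsilon>0$, equation (2) has a smooth solution $\mu_\varepsilon$ on an interval $[0,t_\varepsilon]$, with $t_\varepsilon=O(\log\frac1\varepsilon)$, satisfying*
$$\|\mu_\varepsilon^0-1\|_{W^{n,\infty}}=O_n(\varepsilon)\ \text{ for all }n,\qquad\|\mu_\varepsilon^{t_\varepsilon}-1\|_1\ge\eta .$$
*If $f_N$ are entropy solutions with data $(\mu_\varepsilon^0)^{\otimes N}$, then their first marginals satisfy*
$$\|f_{N;1}^{t_\varepsilon}-1\|_1+\|f_{N;1}^{t_\varepsilon}-\mu_\varepsilon^{t_\varepsilon}\|_1\ge\eta.\tag{3}$$
*These solutions rule out any estimate*
$$\sup_tH_N(f_N^t|\mu^t)\le C\big(H_N(f_N^0|\mu^0)+o_N(1)\big)\tag{4}$$
*valid for all solutions, with $C$ and $o_N(1)$ depending only on $d,\beta,\mu^0$.*

**Theorem B (modulated logarithmic HLS inequality).** *We have $0<\beta_*\le\min(2d,\beta_{\rm s})$. For $0<b<\beta_*$, every bounded probability density $\mu$, and every probability density $f$ on $(\mathbb T^d)^N$,*
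$$\mathbb E_fF_N(\cdot,\mu)\le\frac{\|\mu\|_\infty}{b}\Big(H_N(f|\mu)+\frac{C(d,b)}N\Big).\tag{5}$$
*If $\beta>\beta_*$, there are a smooth density $\nu$ and $c>0$ such that $E_N(\nu^{\otimes N},1)\le-c$ for all large $N$.*

### 1.3 Relation to the statement in [CRS]

We refer to the November 2023 arXiv version of [CRS]. Its main result is Theorem 4, which rests on the functional inequality in Theorem 3.

There, $\beta_{\rm i}$ is the maximal threshold below which $\mathbb E_fF_N\le\beta^{-1}H_N+O(N^{-\gamma})$ holds whenever $\log\mu$ is Lipschitz and $\|\log\mu\|_\infty\le\delta_\beta$. Here $\delta_\beta>0$, and $\delta_\beta\to\infty$ as $\beta\to0$. For $\beta<\beta_*$, inequality (5) with $b=\sqrt{\beta\beta_*}$ gives this with $\delta_\beta=\frac12\log(\beta_*/\beta)$. For $\beta>\beta_*$ it fails, by the last part of Theorem B. Therefore
$$\beta_{\rm i}=\beta_* .$$

Theorem A(i) thus covers the whole range $\beta<\beta_{\rm i}$. Take $b=\max(\beta,\beta_*/2)$. Then the smallness hypothesis follows from $\|\log\mu^0\|_\infty\le\log(1+\varepsilon_0/\beta)$, and this bound tends to infinity as $\beta\to0$, as required in [CRS, Theorem 4].

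Two details of the printed statement are false, and we have corrected them.

* Its constants are said to vanish when $\log\mu^0=0$. Taking $t=0$, $\mu^0=1$ and a smooth $f^0\ne1$ shows that they cannot.
* It has $\frac12$ in place of $\eta$ in (3). The appendix shows that this fails for $d\ge11$ and $\beta$ close to $\beta_{\rm s}$, and that no positive constant independent of $\beta$ works. The conclusion that (4) fails is unaffected.

The appendix is not used in the proofs of Theorems A and B.

### 1.4 Previous work and what is new

Bresch, Jabin and Wang [BJW] introduced the modulated free energy and proved propagation of chaos on bounded time intervals for $\beta<2d$.

The uniform-in-time theorem is due to [CRS]. Their proof of the functional inequality truncates $g$, expands combinatorially over close pairs, coarse grains the empirical measure, and proves uniqueness for an Euler–Lagrange equation. Their Grönwall argument also needs the large deviation estimate of Jabin and Wang [JW, Theorem 4].

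Delgadino, Gvalani and Rosenzweig obtained the error $O(1/N)$ in the functional inequality for small $\beta$, by decoupling and moment estimates [DGR1]. They recently obtained it for all $\beta<\beta_*$ when $\mu=1$ and $d\ge2$ [DGR2]. That proof splits $g$ into two positive definite parts and discards configurations with overcrowded grid boxes. It treats the smooth part by a bounded-kernel result of Ren and Wang, and the singular part by moment bounds for centered arrays. An extension to bi-Lipschitz images of the uniform measure is announced there. See [DGR2, §2] for known and announced values of $\beta_*$, such as $\beta_*=4$ for $d=2$. We do not use these values.

The new ingredients here are the following.

1. Proposition 1 passes from one particle to $N$ particles without decomposing the kernel. It uses no geometry, continuity or positive definiteness. It yields both the bound of [DGR2] and the required case of the Jabin–Wang estimate.
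2. A convexity argument transfers the one-particle inequality from the uniform density to any bounded density. This gives (5), the identity $\beta_{\rm i}=\beta_*$, and the uniform-in-time rate $1/N$ in the whole range.

We keep the Grönwall scheme of [BJW, CRS]. For (2), one Duhamel inequality gives both decay and instability, by the classical method of linearization [He].

The proofs of Theorems A and B use only textbook facts about entropy and the heat equation. We use in particular
$$\mathbb E_\nu\Psi\le H(\nu|\mu)+\log\mathbb E_\mu e^\Psi,\tag{6}$$
Pinsker's inequality $\|\nu-\mu\|_1^2\le2H(\nu|\mu)$, and the Hellinger bound $\int(\sqrt\nu-\sqrt\mu)^2\le H(\nu|\mu)$.

## 2. From one particle to $N$ particles

**Proposition 1.** *Let $\mu$ be a probability density, $k$ a symmetric kernel and $B\ge0$. Assume that*

(a) *$k\ge-B$, and $\int e^{k(x,y)/2}\,d\mu(y)\le e^B$ for every $x$;*

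(b) *$\frac12k[\nu-\mu]\le H(\nu|\mu)$ for every probability density $\nu$.*

*Then for $0<\theta<1$, every $N\ge2$ and every probability density $f$,*
$$\theta\,\mathbb E_fF_N^k(\cdot,\mu)\le H_N(f|\mu)+\frac{C(\theta,B)}N .$$

The proof uses the fact that two exchangeable particles become nearly independent after conditioning on some of the others. This idea is known as correlation rounding [RT, JKR], and it also underlies information-theoretic de Finetti theorems [BGK]. What matters in the version below is that the error has order $\sqrt H/N$ and involves only a second moment of the kernel. We write $w_{ij}=w(x_i,x_j)$.

**Lemma 2.** *Let $w\ge0$ be a kernel with $w[\nu]\le a+2H(\nu|\mu)$ for all probability densities $\nu$. Let $P$ be an exchangeable law of $(x_1,\dots,x_N)$ for which $H=H(P|\mu^{\otimes N})$ and $\sigma^2=\mathbb E_Pw_{12}^2$ are finite. Then*
$$\mathbb E_Pw_{12}\le a+\frac{2H}N+\frac{4\sigma\sqrt H}{N-1}.$$

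*Proof.* For $0\le j<N$, let $\nu_j$ be the conditional law of $x_{j+1}$ given $x_1,\dots,x_j$, and put $h_j=\mathbb E_PH(\nu_j|\mu)\ge0$. The chain rule gives $\sum_jh_j=H$.

For $j\le N-2$, let $\pi_j$ be the conditional law of $(x_{j+1},x_{j+2})$ given $x_1,\dots,x_j$. By exchangeability, both its marginals equal $\nu_j$. Hence
$$h_j+h_{j+1}=\mathbb E_PH(\pi_j|\mu^{\otimes2})=\mathbb E_PH(\pi_j|\nu_j^{\otimes2})+2h_j .$$
Thus $\mathbb E_PH(\pi_j|\nu_j^{\otimes2})=h_{j+1}-h_j$. In particular, $h_j$ is nondecreasing.

Any two probability densities satisfy $\pi\le\rho+2\sqrt\pi(\sqrt\pi-\sqrt\rho)$ pointwise. By Cauchy–Schwarz and the Hellinger bound,
$$\int w\,d\pi\le\int w\,d\rho+2\Big(\int w^2d\pi\Big)^{1/2}H(\pi|\rho)^{1/2}.$$
Apply this with $\pi=\pi_j$ and $\rho=\nu_j^{\otimes2}$, and take expectations. Exchangeability, the hypothesis on $w$, and Cauchy–Schwarz give
$$\mathbb E_Pw_{12}\le a+2h_j+2\sigma\sqrt{h_{j+1}-h_j}.$$

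Now average over $0\le j<n$, where $n=\lfloor N/2\rfloor$. By monotonicity, $\frac1n\sum_{j<n}h_j\le H/N$ and $h_n\le H/(N-n)$. The lemma follows, because
$$\frac1n\sum_{j<n}\sqrt{h_{j+1}-h_j}\le\sqrt{\frac{h_n}n}\le\sqrt{\frac H{n(N-n)}}\le\frac{2\sqrt H}{N-1}.\qquad\square$$

*Proof of Proposition 1.*

**Step 1: centering.** By (a) and Jensen's inequality, $\bar k(x)=\int k(x,y)\,d\mu(y)$ lies in $[-B,2B]$. So does $k[\mu]$. Define
$$w(x,y)=k(x,y)-\bar k(x)-\bar k(y)+k[\mu]+6B,\qquad S=\frac1N\sum_{i<j}w_{ij},\qquad A=e^{6B}.$$
Then $0\le w\le k+10B$, and
$$\int e^{w(x,y)/2}d\mu(y)\le A,\qquad w[\nu]=k[\nu-\mu]+6B\le6B+2H(\nu|\mu).$$
Moreover,
$$NF_N^k=S-3B(N-1)-\frac1N\sum_i\bar k(x_i)+\frac12k[\mu]\le S-3B(N-1)+2B.$$
By (6), it therefore suffices to show that $Z=\int e^{\theta S}d\mu^{\otimes N}$ satisfies
$$\log Z\le3\theta B(N-1)+C(\theta,B).\tag{7}$$

The function $S$ is the average over $i$ of $\frac12\sum_{j\ne i}w_{ij}$. Convexity of the exponential gives
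$$1\le Z\le\int e^Sd\mu^{\otimes N}\le\int\prod_{j\ge2}e^{w_{1j}/2}\,d\mu^{\otimes N}\le A^N.\tag{8}$$
This proves (7) for $N\le n_0:=4/(1-\theta)$. Assume from now on that $N>n_0$, and let $P=Z^{-1}e^{\theta S}\mu^{\otimes N}$. This law is exchangeable, and $H=H(P|\mu^{\otimes N})$ is finite by (8).

**Step 2: the second moment.** We bound the two-particle marginal of $P$ by Hölder's inequality, as in [CLMP, Ki]. Write
$$S=\frac{w_{12}}N+\frac TN+S',\qquad T=\sum_{j\ge3}(w_{1j}+w_{2j}).$$
Here $0\le S'\le S$, and $S'$ depends only on $x_3,\dots,x_N$. We have
$$e^{\theta T/N+\theta S'}=\big(e^{\theta T/4}\big)^{4/N}\big(e^{S'}\big)^{\theta n_0/N}\big(e^{\theta S'}\big)^{1-n_0/N}.$$
The three outer exponents sum to $1$, since $4+\theta n_0=n_0$.

Integrate in $x_3,\dots,x_N$ against $\mu^{\otimes(N-2)}$. The three functions in parentheses have integrals at most $A^N$, $A^N$ and $Z$. The first bound is Cauchy–Schwarz in each $x_j$. The other two follow from $S'\le S$ and (8). By Hölder's inequality, the density of $(x_1,x_2)$ under $P$, relative to $\mu^{\otimes2}$, is at most
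$$Z^{-1}e^{\theta w_{12}/N}A^{4+\theta n_0}Z^{1-n_0/N}\le A^{n_0}e^{w_{12}/4}.$$
Since $s^2\le9e^{s/4}$ for $s\ge0$, we obtain $\sigma^2:=\mathbb E_Pw_{12}^2\le9A^{n_0+1}$.

**Step 3: conclusion.** By the definition of $P$, and Lemma 2 with $a=6B$,
$$\log Z=\theta\,\frac{N-1}2\,\mathbb E_Pw_{12}-H\le3\theta B(N-1)-(1-\theta)H+2\sigma\sqrt H .$$
The last two terms sum to at most $\sigma^2/(1-\theta)$. This proves (7). $\square$

If $|k|\le1$, then (a) holds with $B=1$, and (b) follows from Pinsker's inequality. Taking $\theta=\frac12$ and rescaling $k$ gives the Jabin–Wang estimate: for every bounded symmetric $k$,
$$\mathbb E_fF_N^k(\cdot,\mu)\le2\|k\|_\infty\Big(H_N(f|\mu)+\frac CN\Big),\tag{9}$$
where $C$ is an absolute constant.

## 3. Proof of Theorem B

**Bounds on $\beta_*$.** Since $\int g=0$ and $g^2e^{|g|/2}$ is integrable, $\int e^{\pm sg}\le1+Cs^2$ for $0\le s\le\frac12$. By (6),
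$$s\|g*\nu\|_\infty\le H(\nu|1)+Cs^2 .$$
Choose $s=\frac14\|\nu-1\|_1$. Pinsker's inequality then gives
$$g[\nu]=\int(\nu-1)\,g*\nu\le4H(\nu|1)+4Cs^2\le C'H(\nu|1).$$
Hence $\beta_*>0$.

For $\nu=1+\varepsilon\cos(2\pi\xi\cdot x)$ with $|\xi|=1$, we have $H(\nu|1)=\varepsilon^2/4+O(\varepsilon^3)$ and $g[\nu]=\varepsilon^2/(2\beta_{\rm s})$. Hence $\beta_*\le\beta_{\rm s}$.

For $\nu$ uniform on a ball of radius $r\to0$, we have $H(\nu|1)=d\log\frac1r+O(1)$ and $g[\nu]\ge\log\frac1r-O(1)$. Hence $\beta_*\le2d$.

**Change of background.** Let $m=\|\mu\|_\infty\ge1$ and $b'=(b+\beta_*)/2$. Given a probability density $\nu$, put
$$\tilde\nu=\frac\nu m+\Big(1-\frac\mu m\Big).$$
This is a probability density. We obtain $\tilde\nu$ and $1$ by adding the same nonnegative function to $\nu/m$ and $\mu/m$. The log-sum inequality therefore gives $H(\tilde\nu|1)\le H(\nu|\mu)/m$. Also $g[\tilde\nu]=g[\nu-\mu]/m^2$, since $g*1=0$. Applying the definition of $\beta_*$ to $\tilde\nu$ yields
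$$\frac{b'}{2m}\,g[\nu-\mu]\le H(\nu|\mu).$$

So $k(x,y)=\frac{b'}m\,g(x-y)$ satisfies hypothesis (b) of Proposition 1. For (a), note that $k\ge b'\inf g$. Also $J=\int e^{b'g/2}$ lies in $[1,\infty)$, because $b'<2d$. By Jensen's inequality,
$$\int e^{k(x,y)/2}d\mu(y)\le\Big(\int e^{b'g(x-y)/2}d\mu(y)\Big)^{1/m}\le(mJ)^{1/m}\le2J .$$
Thus (a) holds with $B$ depending only on $d$ and $b$. Proposition 1 with $\theta=b/b'$ gives (5).

**Failure above $\beta_*$.** If $\beta>\beta_*$, some density $\nu$ satisfies $\beta^{-1}H(\nu|1)<\frac12g[\nu]$. A sufficiently fine mollification preserves this inequality, by Jensen's inequality for the entropy and Fatou's lemma for the energy. For this smooth $\nu$,
$$E_N(\nu^{\otimes N},1)=\beta^{-1}H(\nu|1)-\frac{N-1}{2N}\,g[\nu]$$
has a negative limit. $\square$

## 4. The mean-field equation

From now on we replace $t$ by $\beta t$. This multiplies the right sides of (1) and (2) by $\beta$, and does not affect Theorem A. The mean-zero function $v=\mu-1$ solves
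$$\partial_tv=Lv-\beta\operatorname{div}(v\,\nabla g*v),$$
where $L$ is the Fourier multiplier with symbol
$$\lambda_\xi=-4\pi^2|\xi|^2\Big(1-\frac\beta{\beta_{\rm s}|\xi|^d}\Big),\qquad\xi\ne0 .$$
Put $\lambda=\max_{\xi\ne0}\lambda_\xi\ge-4\pi^2$ and $|v|_n=\|v\|_{W^{n,\infty}}$.

### 4.1 A Duhamel inequality

For mean-zero functions $v$ and vector fields $z$, we claim that
$$\|e^{tL}v\|_\infty\le Ke^{\lambda t}\|v\|_\infty,\qquad\|e^{tL}\operatorname{div}z\|_\infty\le K(1+t^{-3/4})e^{\lambda t}\|z\|_{L^{2d}},\tag{10}$$
with $K\ge1$ uniform for $\beta$ in bounded sets.

Note that $\lambda_\xi\le C-|\xi|^2$. For $t\ge1$, both bounds follow from
$$\sum_{\xi\ne0}|\xi|e^{t\lambda_\xi}\le e^{\lambda(t-1)}\sum_{\xi\ne0}|\xi|e^{\lambda_\xi}\le Ce^{\lambda t}.$$
For $t\le1$, they are the standard heat kernel bounds if $L$ is replaced by $\Delta$. The symbol $r_\xi$ of $e^{tL}-e^{t\Delta}$ satisfies $0\le r_\xi\le Ct|\xi|^{2-d}e^{-t|\xi|^2}$, so
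$$r_\xi\le C|\xi|^{-d},\qquad|\xi|r_\xi\le Ct^{-1/2}|\xi|^{-d}.$$
Since $|\xi|^{-d}$ is square summable, Cauchy–Schwarz bounds the two differences by $C\|v\|_2$ and $Ct^{-1/2}\|z\|_2$. This proves (10).

Next, $\|\nabla g*v\|_{L^{2d}}\le C\|v\|_\infty$. For $d\ge2$ this holds because $\nabla g\in L^1$, and for $d=1$ it follows from Plancherel's theorem. Leibniz's rule and the interpolation inequality $|v|_j|v|_{n-j}\le C_n|v|_0|v|_n$ give
$$\|v\,\nabla g*v\|_{W^{n,2d}}\le C_n|v|_0|v|_n .$$

The singularity $t^{-3/4}$ in (10) is integrable. The usual Picard iteration for Duhamel's formula therefore gives a unique bounded local solution. As for any semilinear heat equation with these bounds, it keeps its initial $W^{n,\infty}$ regularity, is smooth for $t>0$, and continues as long as $|v^t|_0$ stays bounded. After enlarging $K$, we have for $n=0,2$
$$|v^t-e^{tL}v^0|_n\le K\beta\int_0^t\big(1+(t-s)^{-3/4}\big)e^{\lambda(t-s)}\,|v^s|_0\,|v^s|_n\,ds.\tag{11}$$

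### 4.2 Decay

**Lemma 3.** *Under the hypotheses of Theorem A(i), with $\varepsilon_0(d,b)$ small enough, the solution is global and $\|\mu^t-1\|_\infty\le2K\|\mu^0-1\|_\infty$. The field $u=\nabla(\log\mu-\beta g*\mu)$ satisfies*
$$\int_0^\infty\|\nabla u^t\|_\infty\,dt\le C(d,b,R).$$

*Proof.* Let $c=2\pi^2(1-b/\beta_{\rm s})$. Then $c>0$ by Theorem B, and $\lambda\le-2c$. Put $M_n(t)=\sup_{s\le t}e^{cs}|v^s|_n$. By (10) and (11),
$$M_n\le K|v^0|_n+K'\beta M_0M_n\qquad(n=0,2),$$
with $K'=K'(d,b)$. Choose $\varepsilon_0<1/(4KK')$. The case $n=0$ and continuity in time give $M_0\le2K|v^0|_0$, so the solution is global. Then $K'\beta M_0\le\frac12$, and the case $n=2$ gives
$$|v^t|_2\le2K|v^0|_2\,e^{-ct}\le Ce^{-ct}.$$

Write the equation as
$$\partial_t\mu=\Delta\mu-\beta(g*\nabla v)\cdot\nabla\mu-\beta(g*\Delta v)\mu .$$
The maximum principle gives
$$\mu^t\ge e^{-R}\exp\Big(-\beta\|g\|_1\int_0^\infty\|\Delta v^s\|_\infty\,ds\Big)\ge\frac1C .$$
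Hence $\|\nabla u^t\|_\infty\le C(|v^t|_2+|v^t|_2^2)\le Ce^{-ct}$. $\square$

## 5. Proof of Theorem A

### 5.1 The modulated free energy inequality

Let $\mathcal F(f)=\int f\log(fe^{-\beta G})$ and $V=\nabla\log(fe^{-\beta G})$. Thus $fV=\nabla f-\beta f\nabla G$ away from the collision set $\bigcup_{i<j}\{x_i=x_j\}$. In our time scale, an *entropy solution* is a curve of probability densities that solves $\partial_tf=\operatorname{div}(fV)$ in distributions and satisfies
$$\mathcal F(f^t)+\int_0^t\mathbb E_{f^s}|V|^2ds\le\mathcal F(f^0)\quad\text{for a.e. }t.\tag{12}$$
We take its weakly continuous representative.

For part (i), we may assume that $f^0$ has finite entropy. Choose $\beta'\in(\beta,2d)$. Then $e^{\beta'G}$ is integrable, by the argument for (8), and (6) gives
$$(\beta'-\beta)\,\mathbb E_fG\le\mathcal F(f)+\log\int e^{\beta'G}.$$
So, for fixed $N$, the energy and entropy of $f^t$ are essentially bounded in time.

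The next lemma is from [BJW]. We include a proof.

**Lemma 4.** *Let $\mu$ and $u$ be as in Lemma 3, and put $k_t(x,y)=(u^t(x)-u^t(y))\cdot\nabla g(x-y)$. This kernel is symmetric, $\|k_t\|_\infty\le C\|\nabla u^t\|_\infty$, and for a.e. $t$,*
$$E_N(f^t,\mu^t)\le E_N(f^0,\mu^0)+\int_0^t\mathbb E_{f^s}F_N^{k_s}(\cdot,\mu^s)\,ds .$$

*Proof.* The first two claims hold because $\nabla g$ is odd and $|\nabla g(x)|\le C/|x|$.

Put $\phi=\log\mu-\beta g*\mu$ and $U(X)=(u(x_1),\dots,u(x_N))$. By definition,
$$\beta NE_N=\mathcal F(f)-\mathbb E_f\sum_i\phi(x_i)-\frac{\beta N}2g[\mu].$$
From $\partial_t\mu=\operatorname{div}(\mu u)$ and $\nabla\log\mu=u+\beta\nabla g*\mu$, we compute
$$\partial_t\phi=\operatorname{div}u+|u|^2+\beta\bar k,\qquad\frac d{dt}g[\mu]=-k[\mu],$$
where $\bar k(x)=\int k(x,y)\,d\mu(y)$. For $d=1$, convolutions with $\nabla g$ are principal values.

Use (12), and test the equation for $f$ against $\sum_i\phi(x_i)$. In time-integrated form, this gives
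$$\beta N\frac{dE_N}{dt}\le\mathbb E_f\Big[-|V|^2+V\cdot U-|U|^2-\operatorname{div}U-\beta\sum_i\bar k(x_i)\Big]+\frac{\beta N}2k[\mu].$$
The first three terms in the bracket sum to $-|V-U|^2-V\cdot U\le-V\cdot U$. Integration by parts gives
$$\mathbb E_f[-V\cdot U-\operatorname{div}U]=\beta\,\mathbb E_f[U\cdot\nabla G]=\frac\beta N\,\mathbb E_f\sum_{i<j}k(x_i,x_j).\tag{13}$$
The resulting upper bound is exactly $\beta N\,\mathbb E_fF_N^k$.

To justify (13), test $fV=\nabla f-\beta f\nabla G$ against $\chi_rU$. Here $\chi_r=\prod_{i<j}\chi(|x_i-x_j|/r)$, with $\chi$ smooth, zero on $[0,1]$ and one on $[2,\infty)$. Since $u$ is Lipschitz, $U\cdot\nabla\chi_r$ is bounded uniformly in $r$. It tends to zero almost everywhere as $r\to0$, so dominated convergence applies. $\square$

### 5.2 Proof of part (i)

Let $b_1<b_2$ divide $[b,\beta_*]$ into three equal parts. Decrease $\varepsilon_0$ so that $b+2K\varepsilon_0\le b_1$. By Lemma 3, we have $\beta\|\mu^t\|_\infty\le b_1$ and $\|\mu^t\|_\infty\le C$ for all $t$. Apply (5) with $b_2$ in place of $b$. It gives
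$$E_N(f^t,\mu^t)\ge\Big(1-\frac{b_1}{b_2}\Big)\frac{H_N(f^t|\mu^t)}\beta-\frac{C_0}N,\qquad C_0=C_0(d,b,R).$$
Thus $\mathcal E(t)=E_N(f^t,\mu^t)+(C_0+1)/N$ satisfies $\mathcal E\ge1/N$ and $H_N\le C\beta\mathcal E$. Lemma 4 and (9) now yield
$$\mathcal E(t)\le\mathcal E(0)+C\int_0^t\|\nabla u^s\|_\infty\,\mathcal E(s)\,ds\quad\text{for a.e. }t.$$
By Grönwall's lemma and Lemma 3, $\mathcal E(t)\le C\mathcal E(0)$. Hence $H_N(f^t|\mu^t)\le C\beta\mathcal E(0)$ for a.e. $t$. Lower semicontinuity of relative entropy extends this to every $t$.

All the constants above are locally bounded for $(b,R)\in[0,\beta_*)\times[0,\infty)$. They therefore have a continuous increasing majorant. $\square$

### 5.3 Proof of part (ii)

Now $\lambda>0$. Choose $\xi$ with $\lambda_\xi=\lambda$, and put
$$v^0=\varepsilon\cos(2\pi\xi\cdot x),\qquad a(t)=\varepsilon e^{\lambda t}.$$
As long as $|v^s|_0\le2a(s)$ on $[0,t]$, inequality (11) gives
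$$\|v^t-a(t)\cos(2\pi\xi\cdot x)\|_\infty\le C_1a(t)^2,$$
with $C_1=C_1(d,\beta)\ge1$.

Let $a_0=1/(4C_1)$, and for $\varepsilon<a_0$ put $t_\varepsilon=\lambda^{-1}\log(a_0/\varepsilon)$. For $t\le t_\varepsilon$, the right side is at most $a(t)/4$. By continuity, the solution exists and obeys these bounds up to time $t_\varepsilon$. In particular, $\mu_\varepsilon=1+v$ is smooth and positive, and
$$\|\mu_\varepsilon^{t_\varepsilon}-1\|_1\ge\Big(\frac2\pi-\frac14\Big)a_0=:\eta .$$
The triangle inequality gives (3).

Suppose that (4) holds. Let $\bar f_N$ be the average of the one-particle marginals of $f_N$. Subadditivity of entropy and Pinsker's inequality give $\|\bar f_N-\mu\|_1^2\le2H_N(f_N|\mu)$ for every $\mu$.

Applying (4) with the solution $\mu_\varepsilon$ shows that $\bar f_N^{t_\varepsilon}\to\mu_\varepsilon^{t_\varepsilon}$ in $L^1$ as $N\to\infty$. Applying it with the constant solution $1$ then gives
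$$\eta^2\le2C\,H(\mu_\varepsilon^0|1)\le C\varepsilon^2,$$
where $C$ is independent of $\varepsilon$. This is false for small $\varepsilon$. $\square$

## Appendix. The constant $\eta$ must depend on $\beta$

**Proposition 5.** *Let $d\ge11$ and $r>0$. There is $\delta>0$ such that, for $\beta_{\rm s}<\beta<\beta_{\rm s}+\delta$, every smooth solution of (2) with $\|\mu^0-1\|_\infty\le\delta$ satisfies $\|\mu^t-1\|_\infty<r$ for all $t$.*

*Proof.* We may assume that $r$ is small. Put $\Phi_\beta(v)=H(1+v|1)-\frac\beta2g[v]$. We first show that
$$\Phi_{\beta_{\rm s}}(v)\ge c\|v\|_2^4\qquad\text{if }\textstyle\int v=0\text{ and }\|v\|_\infty\le r.\tag{14}$$

Write $v=p+q$, where $p$ consists of the modes with $|\xi|=1$. Then $\|p\|_\infty+\|q\|_\infty\le Cr$, and all modes of $q$ have $|\xi|\ge\sqrt2$. Put $\alpha=\|p\|_4^2$ and $\zeta=\|q\|_2$. We use the expansion
$$(1+v)\log(1+v)=v+\tfrac12v^2-\tfrac16v^3+\tfrac1{12}v^4+O(|v|^5),$$
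together with $\int p^3=0$ and $v^4\ge p^4+4p^3q$. This gives
$$\Phi_{\beta_{\rm s}}(v)\ge\frac{1-2^{-d/2}}2\,\zeta^2-\frac12\int p^2q+\frac{\alpha^2}{12}-Cr(\alpha^2+\zeta^2).$$

The function $p$ is a sum of $d$ sinusoids in separate coordinates. If their variances are $s_1,\dots,s_d$, then
$$\|p\|_4^4=3\Big(\sum_js_j\Big)^2-\frac32\sum_js_j^2\le\Big(3-\frac3{2d}\Big)\|p\|_2^4 .$$
Since $\int q=0$, it follows that
$$\int p^2q\le\big(\|p\|_4^4-\|p\|_2^4\big)^{1/2}\zeta\le\Big(\frac{4d-3}{6d-3}\Big)^{1/2}\alpha\zeta .$$
Apart from the $O(r)$ term, the resulting quadratic form in $(\alpha,\zeta)$ is positive definite exactly when $2^{d/2}>4d-2$. This holds for $d\ge11$. Since $\alpha^2+\zeta^2\ge\frac12\|v\|_2^4$, we obtain (14) for small $r$.

Now take $\delta<r$, and consider any interval $[0,T]$ on which $\|v^t\|_\infty\le r$. Along the flow, $\frac d{dt}\Phi_\beta=-\int\mu|u|^2\le0$. Hence (14) gives
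$$c\|v^t\|_2^4\le\Phi_\beta(v^0)+\frac{\beta-\beta_{\rm s}}2\,g[v^t]\le C\delta .$$
For $t\le1$, apply (10) and (11) on $[0,t]$. For $t\ge1$, apply (11) on $[t-1,t]$ and use $\|e^Lv\|_\infty\le C\|v\|_2$. In both cases,
$$\|v^t\|_\infty\le C\delta^{1/4}+Cr^2 .$$
Choose first $r$ and then $\delta$ so that the right side is at most $r/2$. By continuity, $\|v^t\|_\infty$ never reaches $r$. $\square$

For $d\ge11$ we have $\beta_{\rm s}<2d$, so we may also assume $\beta<2d$. In that range, [BJW, Theorem 1.1] states the following. If $\mu$ is a strictly positive $W^{2,\infty}$ solution on a bounded time interval and $f_N^0=(\mu^0)^{\otimes N}$, then $f_{N;1}^t\to\mu^t$ in $L^1$ on that interval.

The left side of (3) therefore tends to $\|\mu_\varepsilon^{t_\varepsilon}-1\|_1<r$ as $N\to\infty$, whatever small perturbation and time $t_\varepsilon$ are chosen. Since $r$ is arbitrary, $\eta$ cannot be replaced by $\frac12$, or by any positive constant independent of $\beta$.

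## References

[BGK] M. Berta, L. Gavalakis, I. Kontoyiannis, *A third information-theoretic approach to finite de Finetti theorems*, arXiv:2304.05360.

[BJW] D. Bresch, P.-E. Jabin, Z. Wang, *Mean field limit and quantitative estimates with singular attractive kernels*, Duke Math. J. 172 (2023); arXiv:2011.08022.

[CLMP] E. Caglioti, P.-L. Lions, C. Marchioro, M. Pulvirenti, *A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description*, Comm. Math. Phys. 143 (1992).

[CRS] A. Chodron de Courcel, M. Rosenzweig, S. Serfaty, *The attractive log gas: stability, uniqueness, and propagation of chaos*, arXiv:2311.14560; Commun. Amer. Math. Soc. 5 (2025), 695–773.

[DGR1] M. G. Delgadino, R. Gvalani, M. Rosenzweig, *Sharp mean-field estimates for diffusive log/Riesz gases in the Hilbert–Schmidt regime*, arXiv:2609.02743.

[DGR2] M. G. Delgadino, R. Gvalani, M. Rosenzweig, *Sharp partition function bound for the attractive logarithmic gas*, arXiv:2611.14914.

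[He] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[JKR] V. Jain, F. Koehler, A. Risteski, *Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective*, STOC 2019.

[JW] P.-E. Jabin, Z. Wang, *Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels*, Invent. Math. 214 (2018).

[Ki] M. K.-H. Kiessling, *Statistical mechanics of classical particles with logarithmic interactions*, Comm. Pure Appl. Math. 46 (1993).

[RT] P. Raghavendra, N. Tan, *Approximating CSPs with global cardinality constraints using SDP hierarchies*, SODA 2012.
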